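\documentclass[onecolumn,11pt,letterpaper]{article}

\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{theorem}{Theorem}

\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title{Cake Cutting on Graphs: A Nearly Optimal Proportional Protocol}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A cake is to be divided among $n$ agents who form the vertices of a social graph. An allocation is \emph{locally proportional} if every agent values her share at least as much as the average share of her neighbors. Bei, Sun, Wu, Zhang, Zhang and Zi found such an allocation on every undirected graph with $O(14^n)$ Robertson--Webb queries, and Tucker-Foltz proved that $\Omega(n^2)$ queries are necessary. The best deterministic upper bound so far, $O(n^6\log n)$, is inherited from the recent envy-free protocol of Aziz.

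We give a deterministic protocol that finds a complete, exactly locally proportional allocation on every undirected graph with $O(n^2\log n)$ queries. This determines the query complexity of the problem up to one logarithmic factor. On graphs of maximum degree $O(n/\log n)$ the protocol uses $O(n^2)$ queries. It also works on arbitrary directed graphs, where it uses $O(n^3\log n)$ queries.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Cake cutting asks how a divisible resource should be shared among $n$ agents who disagree about the worth of its parts. The resource is the interval $[0,1]$, and a protocol learns the agents' preferences only through evaluation and cut queries~\cite{RW98}. An allocation is \emph{proportional} if everyone values her share at $1/n$ of the whole or more, and \emph{envy-free} if nobody prefers the share of someone else. The query complexity of proportionality is $\Theta(n\log n)$~\cite{EP84,EP11}. Envy-freeness has proved far harder. The first bounded protocol for all $n$ dates from 2016~\cite{AM16}, and polynomial protocols appeared only in 2026~\cite{MS26,Aziz26}.

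Abebe, Kleinberg and Parkes~\cite{AKP17} and Bei, Qiao and Zhang~\cite{BQZ17} placed the agents on a graph and let each of them look only at her neighbors. An allocation is \emph{locally proportional} if every agent finds her share at least as good as the average of her neighbors' shares. An envy-free allocation has this property on every graph, while a proportional one need not. Bei, Sun, Wu, Zhang, Zhang and Zi~\cite{BSWZZZ20} gave a protocol for all undirected graphs that uses $O(14^n)$ queries. They asked whether polynomially many queries suffice, and whether directed graphs admit a simple protocol. Tucker-Foltz~\cite{TF23} then showed that some undirected graphs require $\Omega(n^2)$ queries.

The new envy-free protocols answer the first question, and to our knowledge they give the best bounds known for local proportionality. These are $O(n^6\log n)$ queries deterministically~\cite{Aziz26}, and an announced $\widetilde O(n^5)$ queries in expectation (see Related Work). Both are far from the lower bound.

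\paragraph{Our Contribution.}
We close the gap up to a logarithmic factor. On every undirected graph of maximum degree $\Delta$, our deterministic protocol finds a complete locally proportional allocation with
\[
O(n^2+n\Delta\log n)=O(n^2\log n)
\]
queries (Theorem~\ref{thm:main}). The fairness guarantee is exact, and the whole allocation consists of $O(n\log n)$ intervals. The same protocol handles every directed graph with $O(n^3\log n)$ queries (Theorem~\ref{thm:directed}).

Local proportionality consists of only $n$ linear inequalities. We first satisfy them with a \emph{plan}, in which intervals may be shared fractionally, and then round the plan to an allocation. Rounding causes errors, so every agent needs a surplus that is at least an inverse polynomial fraction of her value for the shared intervals. A surplus can come only from disagreement between the agents, and their disagreement may be arbitrarily small. We must therefore make the shared intervals as small as the disagreement itself.

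Our main step shows that a single round of trimming achieves this. One agent cuts the cake into $n$ equal pieces. From each piece we trim the shortest prefix that every agent values at a large multiple of the largest deviation she sees among the pieces. Three things can then happen.
\begin{itemize}
\item Some agent values two trimmings very differently. Then two pieces can be trimmed at almost no cost to their holders, and these holders disagree sharply about what was removed.
\item Each agent values all trimmings comparably, but two agents disagree about their relative worth. Then a suitable assignment lets us remove a part of every trimming without harming anyone.
\item All agents nearly agree on the relative worth of the trimmings. Then the trimmings serve as money, with which the gain from a good assignment of the pieces is spread over the graph.
\end{itemize}
In each case we obtain a plan with the required surplus, after $O(n^2)$ queries in total. The surplus reaches all agents through a linear system in the graph Laplacian, so the graph affects the required precision only through the hitting time of its random walk. No recursion on the agents and no envy-free subroutine is needed.

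\paragraph{Related Work.}
The tower-type bound of Aziz and Mackenzie~\cite{AM16} for envy-freeness was reduced to $n^{O(1)}2^n$ by Ye and Bai~\cite{YB26}, and Psomas~\cite{Pso26} gave an elementary protocol with $2^{O(n\log n)}$ queries. Mackenzie and Suzuki~\cite{MS26} obtained $\widetilde O(n^{30})$ expected queries, which Farhadi and Hajiaghayi~\cite{FH26} improved to $O(n^{12}\log n)$. Aziz~\cite{Aziz26} gave a deterministic protocol with $O(n^7\log n)$ queries and a variant with $O(n^6\log n)$. He also reports a research note of Mackenzie and Suzuki that announces $\widetilde O(n^5)$ expected queries. For envy-freeness along the edges of a tree, see~\cite{BQZ17,GHMR22}.

Several of our tools are borrowed. The rounding stage is the consensus splitting method of Alon and Graur~\cite{AG20}, with the weighted-median cuts by which Aziz~\cite{Aziz26} implements it in the Robertson--Webb model. We change it only by preserving $n$ linear forms instead of all $n^2$ values, and by querying just the agents concerned. Cutting equal pieces and trimming them is the opening move of~\cite{AM16,BSWZZZ20}, and the term \emph{bonus} is taken from~\cite{BSWZZZ20}. That disagreement yields a strict surplus is classical for proportionality~\cite{DS61,Woo86}, and Lemma~\ref{lem:disagree} is a quantitative version for graphs. Paying for small violations with unallocated cake is central to~\cite{MS26,FH26,Pso26,Aziz26}. The prices in Lemma~\ref{lem:cross} are those of the assignment game~\cite{SS71}, and assignment problems also determine the compensations in~\cite{MS26,FH26}. What is new here is the trimming rule, together with the proof that it always yields a plan that can be rounded.

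\paragraph{Structure.}
Section~\ref{sec:prelim} fixes the model, introduces plans and describes how to round them. Section~\ref{sec:protocol} constructs the plan and proves the main theorem. Section~\ref{sec:directed} treats directed and weighted graphs, and Section~\ref{sec:conclusion} lists open problems.

\section{Preliminaries}
\label{sec:prelim}

The agents are the vertices $V=\{1,\dots,n\}$ of an undirected graph $G=(V,E)$. Agent $v$ has neighborhood $N(v)$ and degree $d_v$, and $\Delta$ is the maximum degree. Her valuation $f_v$ is a nonnegative, nonatomic measure on the cake $[0,1]$ with total value $1$. We ignore endpoints of intervals, as they have no value. An \emph{allocation} $A=(A_v)_{v\in V}$ is a partition of the whole cake into finite unions of intervals. A protocol may ask two kinds of queries~\cite{RW98}.
\begin{itemize}
\item \emph{Evaluation.} Agent $v$ reports $f_v([a,b])$.
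\item \emph{Cut.} Given $a$ and $\alpha\le f_v([a,1])$, agent $v$ reports some $b\ge a$ with $f_v([a,b])=\alpha$.
\end{itemize}
Only queries are counted. Our results hold whichever valid answer a cut query receives.

\begin{definition}[Local proportionality]
An allocation $A$ is locally proportional if $f_v(A_v)\ge\frac1{d_v}\sum_{u\in N(v)}f_v(A_u)$ for every agent $v$ who has a neighbor.
\end{definition}

Dividing the cake within one component satisfies all agents outside it. We therefore assume that $G$ is connected and $n\ge2$.

\subsection{Concepts Behind the Protocol}
\label{sec:concepts}

Let $P=(p_{vu})$ be the transition matrix of the random walk on $G$, so $p_{vu}=1/d_v$ for $u\in N(v)$ and $p_{vu}=0$ otherwise. Let $L=\mathrm{Id}-P$. We write $\one$ for the all-ones vector, $\one_u$ for the indicator vector of $u$, and $\|\cdot\|$ for the largest absolute entry of a vector or matrix. Note that $L\one=0$, that $\|Ly\|\le2\|y\|$ for every vector $y$, and that $\|Lq\|\le1$ for every probability vector $q$.

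\begin{definition}[Plans and bonuses]
A plan $x$ is a partition of the cake into finitely many intervals, together with a probability vector $x_I\in\mathbb R^V$ of shares for each interval $I$. The bonus of agent $v$ is
\[
b_v(x)=\sum_I f_v(I)\,(Lx_I)_v .
\]
An interval $I$ is shared if $|\supp x_I|\ge2$. The union of the shared intervals is denoted by $R(x)$.
\end{definition}

A plan without shared intervals is an allocation $A$. Its bonuses are $f_v(A_v)-\sum_u p_{vu}f_v(A_u)$, so it is locally proportional exactly when all of them are nonnegative.

\begin{definition}[Robust plans]
A plan $x$ is $\eps$-robust if $b_v(x)\ge\eps f_v(R(x))$ for every agent $v$.
\end{definition}

When building a plan we speak of the \emph{amount} $cI$, meaning a fraction $c\in[0,1]$ of the shares of $I$. It is worth $cf_v(I)$ to agent $v$ and involves no physical cut. Distributing an amount worth $\alpha_v$ to $v$ according to a probability vector $q$ adds $\alpha_v(Lq)_v$ to her bonus. In particular, distributing it equally changes no bonus.

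Let $\pi$ be the stationary distribution of the walk. Let $h(u,w)$ be the expected time it takes to reach $w$ from $u$, and put $H=\max_{u,w}h(u,w)$. We use the standard return time identity (see~\cite{LP17})
\begin{equation}
\label{eq:return}
\frac1{\pi_w}=1+\sum_u p_{wu}\,h(u,w).
\end{equation}
Throughout the paper, $M$ is a number with
\begin{equation}
\label{eq:M}
M\ge\max\{16,\;n,\;H+1\}.
\end{equation}
By \eqref{eq:return}, $\pi_w\ge1/M$ for all $w$. The next bound is well known~\cite{AKLLR79}.

\begin{observation}
\label{obs:hitting}
On a connected undirected graph, $M=2n^3$ satisfies \eqref{eq:M}.
\end{observation}

\begin{proof}
Since $\pi_w=d_w/(2|E|)$, identity \eqref{eq:return} gives $h(u,w)\le2|E|$ for adjacent $u,w$. The triangle inequality for hitting times along a path gives $H\le2|E|(n-1)\le n(n-1)^2$.
\end{proof}

The following lemma lets us move bonus between agents, as long as its $\pi$-average is preserved.

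\begin{lemma}
\label{lem:transfer}
If $\pi\cdot y=0$, then $Lz=y$ has a solution with $\min_u z_u=0$ and a solution with $\sum_u z_u=0$. Both satisfy $\|z\|\le M\|y\|$.
\end{lemma}

\begin{proof}
The walk is irreducible, so the kernel of $L$ consists of the constant vectors. As $\pi^{\mathsf T}L=0$, the image of $L$ is $\{y:\pi\cdot y=0\}$. Take the solution $z$ with minimum entry $z_w=0$, and put $g_u=\|y\|\,h(u,w)-z_u$. Then $g_w=0$. For $u\ne w$ we have $h(u,w)=1+\sum_v p_{uv}h(v,w)$, so $(Lg)_u=\|y\|-y_u\ge0$.

If the minimum of $g$ were negative, the walk could never leave the set of minimizers. This set does not contain $w$, which contradicts irreducibility. Hence $0\le z_u\le H\|y\|$ for all $u$. Subtracting the mean of $z$ gives the second solution.
\end{proof}

Our main source of bonus is a pair of amounts whose relative worth is disputed. One dispute is enough to benefit every agent.

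\begin{lemma}
\label{lem:disagree}
Let $\alpha_v,\beta_v\ge0$ and $r_v=\alpha_v+\beta_v$ for $v\in V$. Suppose that two agents $u,w$ have $r_u,r_w>0$ and $|\alpha_u/r_u-\alpha_w/r_w|\ge\gamma>0$. Then there are probability vectors $q,q'$ such that
\[
\alpha_v(Lq)_v+\beta_v(Lq')_v\ge\frac{\gamma^2}{M^4}\,r_v\qquad\text{for all }v\in V.
\]
\end{lemma}

\begin{proof}
Put $\theta_v=\alpha_v/r_v$, with $\theta_v=0$ if $r_v=0$. Define
\[
\bar\theta=\pi\cdot\theta,\qquad \phi_v=\theta_v-\bar\theta,\qquad s=\sum_v\pi_v\phi_v^2,\qquad \psi_v=s-\phi_v^2 .
\]
One of $|\phi_u|,|\phi_w|$ is at least $\gamma/2$, so $s\ge\gamma^2/(4M)$. Also $\pi\cdot\phi=\pi\cdot\psi=0$ and $\|\phi\|,\|\psi\|\le1$. Lemma~\ref{lem:transfer} gives vectors $z,z'$ with zero sum such that $Lz=\phi$, $Lz'=\psi$ and $\|z\|,\|z'\|\le M$. Set
\[
q=\frac{\one}{n}+\frac{(1-\bar\theta)z+z'}{2M^2},\qquad
q'=\frac{\one}{n}+\frac{-\bar\theta z+z'}{2M^2}.
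\]
The perturbations have zero sum and entries of size at most $1/M\le1/n$, so $q$ and $q'$ are probability vectors. Since $\theta_v(1-\bar\theta)-(1-\theta_v)\bar\theta=\phi_v$,
\[
\theta_v(Lq)_v+(1-\theta_v)(Lq')_v=\frac{\phi_v^2+\psi_v}{2M^2}=\frac{s}{2M^2}\ge\frac{\gamma^2}{8M^3}\ge\frac{\gamma^2}{M^4}.
\]
Multiplying by $r_v$ proves the claim.
\end{proof}

\subsection{The Rounding Protocol}
\label{sec:round}

We now turn a robust plan into an allocation, following~\cite{AG20,Aziz26}. Say that agent $v$ \emph{watches} an interval $I$ if $L_{vu}\ne0$ for some $u\in\supp x_I$. At most $(\Delta+1)|\supp x_I|$ agents watch $I$. For everyone else $(Lx_I)_v=0$, and this stays true as long as the support of $x_I$ does not grow.

\begin{observation}
\label{obs:sparse}
Suppose $f_v(I)$ is known whenever $v$ watches $I$. Without queries, and without changing a bonus or enlarging a support, we can modify the shares so that $\sum_I(|\supp x_I|-1)\le n$.
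\end{observation}

\begin{proof}
Regard the positive shares as variables. Preserving the sum of the shares of each interval and the $n$ bonuses imposes linear equations with known coefficients. If the stated inequality fails, there are more variables than equations, so some nonzero direction preserves all of them. This direction has a negative entry, because it preserves the sums. Move along it until a share becomes zero, and repeat.
\end{proof}

We call this step \emph{sparsifying}. It leaves at most $n$ shared intervals, whose supports have total size at most $2n$. A \emph{weighted median} of a set of weighted marks is a mark $y$ such that the marks $\le y$ and the marks $\ge y$ each carry at least half of the total weight.

\begin{algorithm}[ht]
\KwIn{An $\eps$-robust plan $x$ whose intervals have known values for all agents, with $0<\eps\le1$.}
\KwOut{A locally proportional allocation.}
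Fix $R=R(x)$, and then sparsify $x$.\;
\For{$i=1,\dots,\lceil\log_{4/3}(2n^2/\eps)\rceil$}{
  \For{each interval $I$ that is shared at the start of this iteration}{
    Let $W_I$ be the set of agents $v$ who watch $I$ and have $f_v(I)>0$.\;
    \eIf{$W_I=\emptyset$}{
      Give $I$ to one agent in $\supp x_I$.\;
    }{
      Each $v\in W_I$ marks a point that halves $I$ for her. Her mark has weight $f_v(I)/f_v(R)$.\;
      Cut $I$ at a weighted median of the marks. Both parts inherit the shares $x_I$.\;
      Each $v\in W_I$ evaluates the left part.\;
    }
  }
  Sparsify $x$.\;
}
Give each shared interval $I$ to one agent in $\supp x_I$, and return the allocation.\label{line:last}\;
\caption{Round}
\label{alg:round}
\end{algorithm}

\begin{lemma}
\label{lem:round}
Algorithm~\ref{alg:round} returns a locally proportional allocation. It uses $O(n\Delta\log(n/\eps))$ queries and adds $O(n\log(n/\eps))$ intervals to those of the plan.
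\end{lemma}

\begin{proof}
Supports never grow. Hence every shared interval lies in $R$, the weights are well defined, and the value of an interval is always known for all its watchers. No step before line~\ref{line:last} changes a bonus.

For a shared interval $I$ let $\mu(I)=\sum_{v\in W_I}f_v(I)/f_v(R)$. Initially $\mu(I)\le n$, and sparsifying does not increase $\mu(I)$. Suppose $I$ is cut at $y$. The agents whose marks are $\le y$ carry weight at least $\mu(I)/2$, and each of them finds at least half of her value in the left part. So the left part has $\mu$-value at least $\mu(I)/4$, and by symmetry so does the right part. The two values add up to $\mu(I)$, so each is at most $\frac34\mu(I)$.

After the last iteration, every shared interval thus has $\mu(I)\le\eps/(2n)$. Each of its watchers then has $f_v(I)\le\eps f_v(R)/(2n)$. Giving $I$ to an agent in its support changes a watcher's bonus by at most $2f_v(I)$ and leaves the other bonuses unchanged. At most $n$ intervals are shared, so line~\ref{line:last} costs agent $v$ at most $\eps f_v(R)$. By robustness, all final bonuses are nonnegative.

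One iteration cuts at most $n$ intervals and asks at most two queries for each watcher of each of them. This is at most $4n(\Delta+1)$ queries.
\end{proof}

\section{The Proportional Protocol}
\label{sec:protocol}

The protocol has two stages. CreatePlan spends $O(n^2)$ queries to find an $M^{-64}$-robust plan, and Round converts that plan into an allocation. The exponents of $M$ affect only the constant in the query bound, and we have not optimized them.

\begin{algorithm}[ht]
\KwIn{A connected graph $G$ on $n\ge2$ agents.}
\KwOut{A locally proportional allocation of $[0,1]$.}
Set $M=2n^3$.\;
Let $x$ be the plan returned by CreatePlan$(G,M)$.\;
\Return Round$(x,M^{-64})$.\;
\caption{Main Protocol}
\label{alg:main}
\end{algorithm}

\subsection{Trim at the Scale of the Disagreement}
\label{sec:trim}

CreatePlan (Algorithm~\ref{alg:plan}) starts from $n$ intervals $X_1,\dots,X_n$ that agent $1$ values equally. Define the deviations
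\[
e_{vj}=f_v(X_j)-\frac1n,\qquad \delta_v=\max_j|e_{vj}| .
\]
Then $\sum_j e_{vj}=0$ for every $v$, and $\delta_1=0$. If all deviations vanish, we are done. If some deviation is large, the agents disagree enough for the entire cake to be shared. In the remaining case we trim, using the factor $K=M^{28}$.

\begin{algorithm}[ht]
\KwIn{The graph $G$ and a number $M$ satisfying \eqref{eq:M}.}
\KwOut{An $M^{-64}$-robust plan.}
Agent $1$ cuts the cake into intervals $X_1,\dots,X_n$ of value $1/n$. Every agent evaluates them.\;
\lIf{$\delta_v=0$ for all $v$}{\Return the allocation that gives $X_v$ to each $v$}\label{line:zero}
\lIf{$\delta_v\ge1/(2nK)$ for some $v$}{\Return the plan of Lemma~\ref{lem:large}}
\For{$j=1,\dots,n$}{
  Each agent $v$ with $\delta_v>0$ marks a prefix of $X_j$ that is worth $K\delta_v$ to her.\;
  Let $T_j$ be the longest marked prefix. Every agent $v$ reports $t_{vj}=f_v(T_j)$.\;
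}
\lIf{$t_{vj}>M^{10}t_{vk}$ for some $v,j,k$}{\Return the plan of Lemma~\ref{lem:unbalanced}}
Replace each all-zero row of $(t_{vj})$ by a row of ones. Put $\chi_{vj}=t_{vj}t_{11}/(t_{v1}t_{1j})$.\label{line:fill}\;
\lIf{$|\chi_{vj}-1|>M^{-6}$ for some $v,j$}{\Return the plan of Lemma~\ref{lem:cross}}
\Return the plan of Lemma~\ref{lem:money}.\;
\caption{CreatePlan}
\label{alg:plan}
\end{algorithm}

\begin{lemma}
\label{lem:large}
If $\delta_v\ge1/(2nK)$ for some $v$, then an $M^{-64}$-robust plan can be found without further queries.
\end{lemma}

\begin{proof}
Choose $j$ with $|e_{vj}|=\delta_v$. Apply Lemma~\ref{lem:disagree} with $\alpha_w=f_w(X_j)$ and $\beta_w=1-\alpha_w$. Agents $1$ and $v$ show that we may take $\gamma=M^{-30}\le1/(2nK)$. Distribute $X_j$ according to $q$ and all other intervals according to $q'$. Every bonus is at least $M^{-64}$, and nobody values the shared intervals at more than $1$.
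\end{proof}

From now on suppose that $\delta_v<1/(2nK)$ for all $v$, and that some $\delta_v$ is positive. Then $f_v(X_j)>1/(2n)>K\delta_v$, so all marks lie inside their intervals. The \emph{trimmings} $T_j$ have two properties.
\begin{itemize}
\item[(T1)] $t_{vj}\ge K\delta_v$ for all $v$ and $j$.
\item[(T2)] For each $j$, the agent $m(j)$ whose mark defines $T_j$ has $t_{m(j),j}=K\delta_{m(j)}>0$.
\end{itemize}
By (T1), any one trimming is large compared with the deviations that an agent sees. By (T2), no trimming is larger than it needs to be.

All remaining plans have a common form. We choose a bijection $\sigma$ from agents to pieces and numbers $c_1,\dots,c_n\in[0,1]$. Agent $u$ receives $X_{\sigma(u)}$, except that the amount $c_{\sigma(u)}T_{\sigma(u)}$ is withdrawn. The withdrawn amounts form the \emph{pool}, which is distributed afterwards. Only the intervals $T_j$ with $c_j>0$ can be shared. Since $L\one=0$, the bonus of $v$ before the pool is distributed is
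\begin{equation}
\label{eq:before}
B_v=\sum_u L_{vu}\,e_{v,\sigma(u)}-\sum_u L_{vu}\,c_{\sigma(u)}t_{v,\sigma(u)} .
\end{equation}
The first sum has absolute value at most $2\delta_v$, whatever $\sigma$ is.

\subsection{Create a Robust Plan}
\label{sec:robust}

We treat the three remaining cases in turn. None of them asks any further query. In the first, the pool comes from just two pieces, and each is held by an agent who hardly misses what is withdrawn.

\begin{lemma}
\label{lem:unbalanced}
If $t_{vj}>M^{10}t_{vk}$ for some $v,j,k$, then an $M^{-10}$-robust plan can be found.
\end{lemma}

\begin{proof}
Clearly $j\ne k$. Let $u=m(j)$. By (T1) and (T2), $0<t_{uj}\le t_{uk}$, so $u\ne v$. Choose any bijection with $\sigma(u)=j$ and $\sigma(v)=k$. Put $c_j=M^{-5}$, $c_k=1$, and $c_i=0$ for all other $i$. To an agent $w$, the two amounts in the pool are worth
\[
\alpha_w=M^{-5}t_{wj}\qquad\text{and}\qquad\beta_w=t_{wk}.
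\]
Their sum $r_w$ is at least $K\delta_w$ by (T1). Moreover $r_u,r_v>0$, and
\begin{equation}
\label{eq:cheap}
\alpha_u\le M^{-5}\beta_u\le M^{-5}r_u,\qquad \beta_v\le M^{-5}\alpha_v\le M^{-5}r_v .
\end{equation}

In \eqref{eq:before}, a withdrawal from someone else's piece never lowers an agent's bonus. The withdrawal from her own piece costs $\alpha_u$ to $u$, costs $\beta_v$ to $v$, and costs nothing to anyone else. Hence every agent $w$ has
\[
B_w\ge-2\delta_w-M^{-5}r_w\ge-2M^{-5}r_w .
\]
By \eqref{eq:cheap}, $\alpha_v/r_v-\alpha_u/r_u\ge1-2M^{-5}\ge1/2$. Distribute the two amounts by Lemma~\ref{lem:disagree} with $\gamma=1/2$. Since $M\ge16$, the final bonus of $w$ is at least
\[
\Big(\frac1{4M^4}-\frac2{M^5}\Big)r_w\ge M^{-5}r_w\ge M^{-10}(t_{wj}+t_{wk}).
\]
Only $T_j$ and $T_k$ can be shared, so the plan is $M^{-10}$-robust.
\end{proof}

If Lemma~\ref{lem:unbalanced} does not apply, then
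\begin{itemize}
\item[(T3)] $t_{vj}\le M^{10}t_{vk}$ for all $v,j,k$.
\end{itemize}
In particular, each row of $(t_{vj})$ is either positive or identically zero. An agent $v$ with a zero row has $\delta_v=0$ by (T1). In every plan of the above form, her bonus and her value for the shared intervals are both zero. She therefore meets the robustness condition whatever we do, and line~\ref{line:fill} may replace her row by ones. This preserves (T1)--(T3). In the next two proofs all $t_{vj}$ are positive, and we compute as if they were the true values.

The ratio $\chi_{vj}$ compares how agents $v$ and $1$ weigh $T_j$ against $T_1$. If it is noticeably different from $1$, we again have a dispute to exploit. Now we withdraw from all pieces, so that each agent considers her own loss the smallest.

\begin{lemma}
\label{lem:cross}
If (T3) holds and $|\chi_{vj}-1|>M^{-6}$ for some $v,j$, then an $M^{-39}$-robust plan can be found.
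\end{lemma}

\begin{proof}
Choose $\sigma$ to minimize $\sum_w\log t_{w,\sigma(w)}$. By linear programming duality for the assignment problem, there are reals $\eta_w,\xi_i$ with $\eta_w\le\log t_{wi}+\xi_i$ for all $w,i$, and with equality when $i=\sigma(w)$. Put $c_i=\exp(\xi_i-\max_k\xi_k)\in(0,1]$. Then
\begin{equation}
\label{eq:prices}
c_{\sigma(w)}t_{w,\sigma(w)}\le c_i\,t_{wi}\qquad\text{for all }w,i .
\end{equation}
Apply \eqref{eq:prices} to an agent $w$ with $c_{\sigma(w)}=1$. Together with (T3), it gives $c_i\ge M^{-10}$ for all $i$. Inequality \eqref{eq:prices} also shows that the second sum in \eqref{eq:before} is at most zero for every agent. Writing $t_w^*=\min_i t_{wi}$, we get from (T1) that
\[
B_w\ge-2\delta_w\ge-2M^{-28}t_w^* .
\]

Note that $j\ne1$, since $\chi_{v1}=1$. Choose $\lambda,\lambda'>0$ with $\lambda t_{11}=\lambda't_{1j}$ and $\max\{\lambda,\lambda'\}=M^{-10}$. The amounts $\lambda T_1$ and $\lambda'T_j$ are available in the pool. Put $\alpha_w=\lambda t_{w1}$ and $\beta_w=\lambda't_{wj}$, so that $r_w=\alpha_w+\beta_w\ge M^{-10}t_w^*$. We have $\alpha_1/r_1=1/2$ and $\alpha_v/r_v=1/(1+\chi_{vj})$. These differ by
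\[
\frac{|\chi_{vj}-1|}{2(1+\chi_{vj})}\ge\frac{|\chi_{vj}-1|}{2(2+|\chi_{vj}-1|)}\ge\frac{M^{-6}}6 .
\]
Distribute the two amounts by Lemma~\ref{lem:disagree} with $\gamma=M^{-6}/6$, and distribute the rest of the pool equally. Since $M^2/36\ge3$, the final bonus of $w$ is at least
\[
\Big(\frac1{36M^{26}}-\frac2{M^{28}}\Big)t_w^*\ge M^{-28}t_w^* .
\]
By (T3), she values the shared intervals at no more than $nM^{10}t_w^*\le M^{11}t_w^*$.
\end{proof}

In the last case the trimmings give us no usable dispute, but they act as a common currency. Measured in this currency, some deviation has size exactly $1/K$, while agent $1$ sees no deviation at all. We choose an assignment that turns this difference into a positive average bonus, and then equalize the bonuses by withdrawals.

\begin{lemma}
\label{lem:money}
If (T3) holds and $|\chi_{vj}-1|\le M^{-6}$ for all $v,j$, then an $M^{-44}$-robust plan can be found.
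\end{lemma}

\begin{proof}
Put $\rho_v=t_{v1}$ and $\tau_j=t_{1j}/t_{11}$. Then $t_{vj}=\rho_v\tau_j\chi_{vj}$, and $\tau_j\ge M^{-10}$ by (T3). Let $a_{vj}=e_{vj}/\rho_v$. Every row of $(a_{vj})$ sums to zero, and the row of agent $1$ vanishes. By (T1), $|a_{vj}|\le1/K$. By (T2), the agent $m=m(1)$ has $|a_{mk}|=1/K$ for some $k$.

\emph{Choosing the assignment.} Define an $n\times n$ matrix $C$ by
\[
C_{uj}=\sum_v\pi_v L_{vu}\,a_{vj}.
\]
Its rows sum to zero because the rows of $(a_{vj})$ do, and its columns sum to zero because $L\one=0$. We first show that $C$ has a large entry. Lemma~\ref{lem:transfer} gives a vector $\zeta$ with $L\zeta=\one_m/\pi_m-\one_1/\pi_1$ and $\|\zeta\|\le M^2$. Then
\[
\sum_u\zeta_uC_{uk}=\sum_v\pi_v\,a_{vk}(L\zeta)_v=a_{mk}-a_{1k}=\pm\frac1K ,
\]
so $\|C\|\ge1/(nM^2K)\ge1/(M^3K)$.

The matrix $D$ with entries $D_{uj}=(1+C_{uj}/\|C\|)/n$ is doubly stochastic, and
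\[
\sum_{u,j}C_{uj}D_{uj}=\frac{\sum_{u,j}C_{uj}^2}{n\|C\|}\ge\frac{\|C\|}n\ge\frac1{M^4K}.
\]
By the Birkhoff--von Neumann theorem, $D$ is a convex combination of permutation matrices. So a bijection $\sigma$ that maximizes $\sum_uC_{u,\sigma(u)}$ attains at least $1/(M^4K)$. Fix such a $\sigma$, and put $y_v=\sum_uL_{vu}\,a_{v,\sigma(u)}$. Then $\|y\|\le2/K$ and
\[
\bar y:=\pi\cdot y=\sum_uC_{u,\sigma(u)}\ge\frac1{M^4K}.
\]

\emph{Choosing the withdrawals.} Lemma~\ref{lem:transfer} gives a vector $z$ with $Lz=y-\bar y\one$ and $0\le z_u\le4M/K$ for all $u$. Put $c_{\sigma(u)}=z_u/\tau_{\sigma(u)}$. This is admissible, since $0\le c_{\sigma(u)}\le4M^{11}/K\le1$. Distribute the pool equally, so that the final bonus of $v$ is $B_v$. By \eqref{eq:before},
\begin{align*}
\frac{B_v}{\rho_v}
&=y_v-\sum_uL_{vu}\,z_u\,\chi_{v,\sigma(u)}
 =\bar y-\sum_uL_{vu}\,z_u\,(\chi_{v,\sigma(u)}-1)\\
&\ge\frac1{M^4K}-2\cdot\frac{4M}K\cdot M^{-6}
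 =\frac{1-8/M}{M^4K}\ge M^{-33}.
\end{align*}
By (T3), agent $v$ values the shared intervals at no more than $nM^{10}\rho_v\le M^{11}\rho_v$.
\end{proof}

The lemmas above cover every branch of CreatePlan.

\begin{theorem}
\label{thm:plan}
Algorithm~\ref{alg:plan} uses at most $3n^2+n$ queries. It returns an $M^{-64}$-robust plan with at most $2n$ intervals, whose values are known for all agents.
\end{theorem}

\begin{proof}
The allocation in line~\ref{line:zero} has no shared interval and all its bonuses are zero, so it is robust. The other four branches are Lemmas~\ref{lem:large}--\ref{lem:money}. The queries are $n-1$ cuts by agent $1$, at most $n^2$ evaluations of the $X_j$, at most $n^2$ marks, and at most $n^2$ evaluations of the $T_j$. The intervals of the plan are either the $X_j$, or the $T_j$ and $X_j\setminus T_j$. The values of $X_j\setminus T_j$ follow by subtraction.
\end{proof}

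\subsection{Analysis of the Main Protocol}
\label{sec:analysis}

\begin{theorem}
\label{thm:main}
On every undirected graph with $n$ agents and maximum degree $\Delta$, a complete locally proportional allocation can be found deterministically with $O(n^2+n\Delta\log n)$ queries, and hence with $O(n^2\log n)$ queries. The allocation consists of $O(n\log n)$ intervals in total.
\end{theorem}

\begin{proof}
Run Algorithm~\ref{alg:main} on a connected component, or give the cake to an isolated agent if there is one. By Observation~\ref{obs:hitting}, the choice of $M$ satisfies \eqref{eq:M}. Theorem~\ref{thm:plan} provides an $\eps$-robust plan with $\eps=M^{-64}$ after $O(n^2)$ queries. Since $\log(n/\eps)=O(\log n)$, Lemma~\ref{lem:round} gives the allocation and both bounds.
\end{proof}

By the $\Omega(n^2)$ lower bound of Tucker-Foltz~\cite{TF23}, the worst-case bound of Theorem~\ref{thm:main} is optimal up to a factor $O(\log n)$. The computation between queries is also modest. It consists of solving linear systems, finding weighted medians, and solving at most one assignment problem.

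\section{Extension to Directed Graphs}
\label{sec:directed}

In a directed graph, $N(v)$ is the set of out-neighbors of $v$, and local proportionality is defined as before. More generally, each agent may compare her share with a weighted average of the other shares. The protocol of~\cite{BSWZZZ20} exchanges pieces between agents who see each other, and so needs undirected edges. Ours uses symmetry only in Observation~\ref{obs:hitting}, to bound the hitting time.

\begin{theorem}
\label{thm:weighted}
Let $P$ be an irreducible stochastic $n\times n$ matrix with zero diagonal, maximum hitting time $H$, and at most $\Delta$ nonzero entries in each column. A complete allocation with
\[
f_v(A_v)\ge\sum_u p_{vu}f_v(A_u)\qquad\text{for all }v
\]
can be found deterministically with $O(n^2+n\Delta\log(nH))$ queries.
\end{theorem}

\begin{proof}
Run Algorithm~\ref{alg:main} with $L=\mathrm{Id}-P$ and $M=\max\{16,n,H+1\}$. Identity \eqref{eq:return} holds for every irreducible chain. Lemmas~\ref{lem:transfer}--\ref{lem:money} and Theorem~\ref{thm:plan} use only the stated properties of $P$ and condition \eqref{eq:M}. Finally, $\log(nM^{64})=O(\log(nH))$.
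\end{proof}

\begin{theorem}
\label{thm:directed}
On every directed graph with $n$ agents, a complete locally proportional allocation can be found deterministically with $O(n^3\log n)$ queries.
\end{theorem}

\begin{proof}
Suppose first that the graph is strongly connected and $n\ge2$. From any vertex, the random walk reaches any given target within $n-1$ steps with probability at least $n^{-(n-1)}$. Hence $H\le n^n$, and Theorem~\ref{thm:weighted} gives the bound.

In general, choose a strongly connected component $S$ that no arc enters. Divide the cake so that it is locally proportional on the subgraph induced by $S$, giving everything to the single member if $|S|=1$. An agent outside $S$ sees only empty shares. For an agent in $S$, any out-neighbors outside $S$ hold empty shares and can only lower the average.
\end{proof}

For every family of strongly connected directed graphs with polynomial hitting time, Theorem~\ref{thm:weighted} retains the bound $O(n^2\log n)$.

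\section{Conclusion}
\label{sec:conclusion}

The query complexity of local proportionality on undirected graphs lies between $\Omega(n^2)$ and $O(n^2\log n)$. We do not know which end is correct. In our protocol the logarithm comes entirely from rounding, since a robust plan costs only $O(n^2)$ queries. For directed graphs a factor of $n\log n$ remains, caused by walks with exponential hitting times. It is also open whether graphs of bounded degree admit a subquadratic protocol. On such graphs rounding takes only $O(n\log n)$ queries, so it would suffice to create the plan faster.

\end{document}
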